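\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\CP}{{\mathbf{CP}}^2}
\newcommand{\CPb}{\overline{{\mathbf{CP}}}^2}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title[Exotic smooth structures from one symplectic sum]
{Exotic smooth structures on $3\CP\sharp 8\CPb$ from one symplectic sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J. Park's theorem that $3\CP\sharp 8\CPb$ carries
infinitely many smooth structures. We glue the symmetric square of an elliptic
curve to a five-fold blow-up of the $4$-torus along a surface of genus $3$, and
then apply knot surgery. Simple connectivity comes down to one identity between
diagonal $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

Gauge theory has produced exotic smooth structures on many simply connected
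$4$-manifolds, and such structures become harder to find as the Euler
characteristic decreases. For $b_2^+=1$, the first example was Donaldson's exotic
$\CP\sharp 9\CPb$ (\cite{d}), and rational blow-downs later reached
$\CP\sharp 5\CPb$ (\cite{pss}). For $b_2^+=3$, Stipsicz and Szab\'o found
infinitely many smooth structures on $3\CP\sharp n\CPb$ with $n=9$ (\cite{ss}).
J. Park then settled $n=8$ by combining three knot surgeries in double node
neighborhoods, $24$ blow-ups and two rational blow-downs (\cite{p}). Other rational
blow-down constructions are due to Reyes and Urz\'ua (\cite{ru}).
A second approach, begun by Akhmedov (\cite{a}), starts from pieces with infinite
fundamental group. Together with Luttinger surgery it gave the cases $n=5,7$
(\cite{abp}, see also \cite{bk}), the cases $n=4,6,8,10$ (\cite{ap}), and recently
$n=3$ (\cite{b}). Park's theorem follows from these results, directly or by blowing
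up. Their delicate step is to compute a fundamental group from based meridians and
push-offs of several Lagrangian tori.

Here we prove Park's theorem with no rational blow-down, no Luttinger surgery and no
group presentation.

\begin{theorem}\label{thm-main}
There are infinitely many pairwise nondiffeomorphic smooth $4$-manifolds
homeomorphic to $3\CP\sharp 8\CPb$.
\end{theorem}

We first form one symplectic sum $X$ of two K\"ahler surfaces, each containing a
chain of three elliptic curves. We show that $X$ and the complement of an explicit
torus in $X$ are simply connected. Knot surgery on this torus then gives manifolds
with different numbers of Seiberg-Witten basic classes. They are also symplectic and
irreducible, as we check in Section~\ref{sec-3}.

The closest earlier construction is that of Akhmedov, Baykur and B. D. Park
\cite[\S 3.2]{abp}. They sum $T^4\sharp 2\CPb$ and $(S^2\times T^2)\sharp 4\CPb$
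along a surface of genus $2$. This leaves the fundamental group $\Z^2$, which they
kill by Luttinger surgeries to get an exotic $\CP\sharp 7\CPb$. Our van Kampen
argument, based on a transverse exceptional sphere and a surface that carries the
fundamental group, is the one used there and in \cite[\S 3.1]{bk}. Killing an abelian
group by the choice of gluing map also appears in \cite[\S 3.1]{abp} and \cite{bko},
and sums along surfaces of nonzero square go back to Gompf \cite{g}.
What we add is the pair of surfaces to be glued. They have genus $3$, so their first
homology is large enough to kill $\Z^2\oplus\Z^4$ at once, and their squares can be
matched with only five blow-ups.

\section{The Main Construction}\label{sec-2}

We begin by recalling the two operations that we use, with the standard theorems
about them. Homology has integer coefficients.

\medskip
\noindent{\bf Definition.}
Let $F_1\subset X_1$ and $F_2\subset X_2$ be closed connected symplectic surfaces in
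closed symplectic $4$-manifolds, with $F_1^2=-F_2^2$, and let $f:F_1\to F_2$ be an
orientation-preserving diffeomorphism. Remove open tubular neighborhoods of $F_1$ and
$F_2$, and glue the boundary circle bundles by a bundle map which covers $f$ and
reverses the fibers. The result is a {\em symplectic sum} $X_1\sharp_f X_2$.

Let $T$ be a torus of square $0$ in a $4$-manifold $X$, and let $K\subset S^3$ be a
knot. {\em Knot surgery} replaces a neighborhood of $T$ by the product of $S^1$ with
the exterior of $K$, matching the longitude of $K$ with the meridian of $T$.
The result is denoted by $X_K$.

\begin{theorem}[\cite{g}]\label{thm-sum}
The manifold $X_1\sharp_f X_2$ has a symplectic form which, away from the gluing
region, is a positive multiple of the given form on each side.
\end{theorem}

Here one first rescales a form and applies Moser's theorem to make $f$ a
symplectomorphism.

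For a closed simply connected smooth $4$-manifold $X$ with $b_2^+>1$, we write the
Seiberg-Witten invariant as a finite sum $SW_X=\sum_L SW_X(L)\,e^L$ over
$L\in H_2(X)$. It is a diffeomorphism invariant up to sign, and $L$ is a
{\em basic class} if $SW_X(L)\neq 0$.

\begin{theorem}\label{thm-sw}
Let $X$ be a closed simply connected smooth $4$-manifold with $b_2^+>1$, and let
$T\subset X$ be a homologically essential torus of square $0$.
\begin{enumerate}
\item[(a)] {\rm(\cite{t})} If $X$ is symplectic, then $SW_X$ takes the value $\pm1$
on the canonical class.
\item[(b)] {\rm(Adjunction inequality; \cite{km}, \cite[Lecture 2]{fs2})}
Every basic class $L$ satisfies $L\cdot T=0$.
\item[(c)] {\rm(\cite{fs1}, in the form given in \cite[Lecture 3]{fs2})}
If $X\setminus T$ is simply connected, then $X_K$ is homeomorphic to $X$ and
$SW_{X_K}=SW_X\cdot\Delta_K(e^{2T})$, where $\Delta_K$ is the symmetrized Alexander
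polynomial of $K$.
\end{enumerate}
\end{theorem}

Both of our surfaces are obtained in the following way. Let
$\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$ be a {\em chain} of smooth elliptic curves
in a K\"ahler surface. By this we mean that $\Gamma_1$ and $\Gamma_2$ are disjoint,
and that each meets $\Gamma_0$ transversally in one point. Near the two nodes,
replace $zw=0$ by $zw=\varepsilon\chi$, where $\chi$ is a cut-off function equal to
$1$ near the origin. For small $\varepsilon\neq0$ this gives a symplectic surface
$F$, the {\em smoothing} of $\Gamma$. It is the connected sum of the three tori, so
it has genus $3$, and
\begin{equation}\label{eq-chain}
 F^2=\Gamma_0^2+\Gamma_1^2+\Gamma_2^2+4,\qquad
 H_1(F)=H_1(\Gamma_0)\oplus H_1(\Gamma_1)\oplus H_1(\Gamma_2).
\end{equation}
Within a small neighborhood of $\Gamma$, the inclusion of $F$ is homotopic to the map
$F\to\Gamma$ that collapses the two separating necks. This map is onto on $\pi_1$.

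\medskip
Now let $C={\mathbf C}/(\Z+i\Z)$, and identify $H_1(C)$ with $\Z^2$ by the basis
$(1,i)$. Our first piece is the symmetric square
\[ P=(C\times C)/\bigl((x,y)\sim(y,x)\bigr). \]
It is a smooth projective surface, and by Abel's theorem the sum map
$s:P\to C$, $s\{x,y\}=x+y$, is a ${\mathbf{CP}}^1$-bundle (see \cite{cc} for this
classical surface). Hence $e(P)=\sigma(P)=0$, and $s$ identifies $\pi_1(P)$ with
$\Z^2$. Put $\tau_1=1/2$ and $\tau_2=i/2$, and consider the curves
\[ A_0=\{\{0,x\}: x\in C\},\qquad A_j=\{\{x,x+\tau_j\}: x\in C\}\quad (j=1,2). \]
The curve $A_0\cong C$ is a section of $s$. Its preimage under the double cover
$C\times C\to P$ is the union of the two coordinate curves, which has square $2$.
So $A_0^2=1$. The preimages of $A_1$ and $A_2$ are disjoint translates of the
diagonal, and the cover is unramified along them. So $A_1$ and $A_2$ are disjoint
smooth elliptic curves of square $0$, with $A_j\cong C/\langle\tau_j\rangle$.
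The curve $A_j$ meets $A_0$ only at $\{0,\tau_j\}$, and does so transversally, as one
sees in $C\times C$. Thus $A_0\cup A_1\cup A_2$ is a chain. By \eqref{eq-chain}, its
smoothing $F_P$ satisfies
\[ F_P^2=1+0+0+4=5. \]

Give $H_1(A_0)$, $H_1(A_1)$, $H_1(A_2)$ the positively oriented lattice bases
$(1,i)$, $(1/2,i)$, $(1,i/2)$. On $A_j$, for $j=1,2$, the map $s$ is
$x\mapsto 2x+\tau_j$. Therefore inclusion induces the map
$\alpha:H_1(F_P)=(\Z^2)^3\to H_1(P)=\Z^2$ given by
\begin{equation}\label{eq-alpha}
 \alpha(v_0,v_1,v_2)=v_0+\begin{pmatrix}1&0\\0&2\end{pmatrix}v_1
                        +\begin{pmatrix}2&0\\0&1\end{pmatrix}v_2 .
\end{equation}

\medskip
Next we construct the second piece. In $C\times C$, with coordinates $(z,w)$, take
the elliptic curves
\[ B_0=\{z=0\},\qquad B_1=\{w=0\},\qquad B_2=\{2z+w=i/2\}. \]
They meet transversally. The curve $B_0$ meets $B_1$ only at $(0,0)$ and meets $B_2$
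only at $(0,i/2)$. The curves $B_1$ and $B_2$ meet at the four points $(z,0)$ with
$2z=i/2$, none of which is on $B_0$. Blow up these four points, with exceptional
curves $E_1,\dots,E_4$. Also blow up the point $(0,1/2)$, which lies only on $B_0$,
with exceptional curve $E_5$. We obtain a K\"ahler surface
\[ W=T^4\sharp 5\CPb,\qquad e(W)=5,\quad \sigma(W)=-5. \]
The proper transforms of $B_0,B_1,B_2$ form a chain, with squares $-1,-4,-4$.
Its smoothing $F_W$ meets $E_5$ transversally in one point and satisfies
\[ F_W^2=-1-4-4+4=-5. \]

Parametrize $B_0,B_1,B_2$ by sending $x\in C$ to $(0,x)$, $(x,0)$, $(-x,2x+i/2)$,
and use the basis $(1,i)$ on each. Then inclusion induces the map
$\beta:H_1(F_W)=(\Z^2)^3\to H_1(W)=\Z^2\oplus\Z^2$ given by
\begin{equation}\label{eq-beta}
 \beta(v_0,v_1,v_2)=(v_1-v_2,\ v_0+2v_2).
\end{equation}

We also need the two tori
\[ T=\{\operatorname{Re}z=\operatorname{Re}w=1/4\},\qquad
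   T'=\{\operatorname{Im}z=\operatorname{Im}w=1/4\} \]
in $C\times C$. They have square $0$ and meet transversally in one point. They
clearly miss $B_0\cup B_1$. They miss $B_2$ because $\operatorname{Re}(2z+w)=3/4$ on
$T$ and $\operatorname{Im}(2z+w)=3/4$ on $T'$. Hence they lie in $W$, away from $F_W$
and from the exceptional curves.

\medskip
The bases chosen above form symplectic bases of $H_1(F_P)$ and $H_1(F_W)$. So there is
an orientation-preserving diffeomorphism $f:F_P\to F_W$ that induces the identity of
$(\Z^2)^3$. Since $F_P^2=-F_W^2$, we may define
\[ X=P\,\sharp_f\,W . \]
We choose the neighborhood of $F_W$ so that it misses $T\cup T'$ and meets $E_5$ in a
single normal disk. By Theorem~\ref{thm-sum}, $X$ is symplectic. It contains $T$ and
$T'$, and both are homologically essential because $T\cdot T'=\pm1$.

\begin{theorem}\label{thm-main-sc}
Both $X\setminus T$ and $X$ are simply connected, and $X$ is homeomorphic to
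$3\CP\sharp 8\CPb$.
\end{theorem}

\begin{proof}
Put $G=\pi_1(X\setminus T)$, and identify $F_P$ and $F_W$ with one surface $F$ by
means of $f$. Write $X=P^\circ\cup_Y W^\circ$, where $Y$ is the boundary circle
bundle over $F$, and let $\mu$ be its fiber. Killing $\mu$ turns the groups
$\pi_1(Y)$, $\pi_1(P^\circ)$, $\pi_1(W^\circ\setminus T)$ into
$\pi_1(F)$, $\pi_1(P)$, $\pi_1(W\setminus T)$. But $\mu$ is already trivial in $G$,
since it bounds the disk $E_5\cap W^\circ$. By van Kampen's theorem, $G$ is therefore
the pushout of
\begin{equation}\label{eq-push}
 \pi_1(P)\longleftarrow\pi_1(F)\longrightarrow\pi_1(W\setminus T).
\end{equation}

Separating real and imaginary parts gives
\[ (C\times C)\setminus T=(T^2\setminus\{\text{point}\})\times T^2 . \]
The fundamental group of this product is generated by the four coordinate circles
through the origin, and they lie in $B_0\cup B_1$. Blowing up does not change the
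fundamental group. So the chain in $W$ carries all of $\pi_1(W\setminus T)$, and hence
so does its smoothing. That is, the right arrow in \eqref{eq-push} is onto. It follows
that $\pi_1(P)=\Z^2\to G$ is onto. In particular $G$ is abelian.

We can now work in homology. The product description shows that
$H_1(W\setminus T)=H_1(W)$. Thus, for every $u\in H_1(F)$, the classes $\alpha(u)$
and $\beta(u)$ have the same image in $G$. Given $v\in\Z^2$, take $u=(-2v,v,v)$. Then
$\beta(u)=0$ by \eqref{eq-beta}, while \eqref{eq-alpha} gives
\[ \alpha(u)=\left[-\begin{pmatrix}2&0\\0&2\end{pmatrix}
   +\begin{pmatrix}1&0\\0&2\end{pmatrix}
   +\begin{pmatrix}2&0\\0&1\end{pmatrix}\right]v=v . \]
So the surjection $\Z^2\to G$ is zero, and $G$ is trivial. Since $G$ maps onto
$\pi_1(X)$, the manifold $X$ is simply connected as well.

Finally, additivity of the Euler characteristic and the signature gives
\[ e(X)=0+5-2e(F)=13,\qquad \sigma(X)=0-5=-5 . \]
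Hence $b_2^+(X)=3$ and $b_2^-(X)=8$. The intersection form is odd, because its
signature is not divisible by $8$. Being indefinite, it is
$3\langle1\rangle\oplus8\langle-1\rangle$. By Freedman's theorem \cite{f}, closed
simply connected smooth $4$-manifolds with isomorphic forms are homeomorphic.
\end{proof}

It remains to change the smooth structure. Let $N$ be the number of basic classes of
$X$. By Theorem~\ref{thm-sw}(a), we have $N\geq1$. For a knot $K$, let $X_K$ be the
result of knot surgery along $T$, and write $\Delta_K(t)=\sum_j a_jt^j$.

\begin{theorem}\label{thm-main-sw}
The manifold $X_K$ is homeomorphic to $3\CP\sharp 8\CPb$. Its basic classes are the
classes $L+2jT$, where $L$ is a basic class of $X$ and $a_j\neq0$. These classes are
pairwise distinct, and $SW_{X_K}(L+2jT)=a_j\,SW_X(L)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main-sc} and Theorem~\ref{thm-sw}(c), the manifold $X_K$ has the
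stated homeomorphism type, and
\[ SW_{X_K}=\sum_{L,\,j}a_j\,SW_X(L)\,e^{L+2jT}. \]
Theorem~\ref{thm-sw}(b), applied to $T'$, gives $L\cdot T'=0$ for every basic class
$L$ of $X$. Hence $(L+2jT)\cdot T'=\pm2j$, with the sign of $T\cdot T'$. So the class
$L+2jT$ determines $j$ and $L$, and no two terms of the sum combine.
\end{proof}

The $(2,2n+1)$-torus knot $K_n$ has Alexander polynomial
$t^n-t^{n-1}+\cdots+t^{-n}$, which has $2n+1$ nonzero coefficients.

\begin{corollary}\label{cor-main}
For $n\geq1$, the manifold $X_{K_n}$ has exactly $(2n+1)N$ basic classes.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The manifolds $X_{K_n}$ are homeomorphic to $3\CP\sharp 8\CPb$ by
Theorem~\ref{thm-main-sw}. A diffeomorphism between two of them would preserve
orientation, as the signature is nonzero, and so it would preserve the number of basic
classes. Since $N\geq1$, Corollary~\ref{cor-main} shows that no two of them are
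diffeomorphic.
\end{proof}

\section{Further Examples}\label{sec-3}

Other choices of the knot give both symplectic and nonsymplectic examples. Nothing in
this section is needed for Theorem~\ref{thm-main}.

We use two more published results. By Usher's theorem \cite{u}, a symplectic sum along
surfaces $F_i\subset X_i$ of positive genus is minimal, provided that neither
$X_i\setminus F_i$ contains a symplectic sphere of square $-1$ and neither $F_i$ is a
section of an $S^2$-bundle structure on $X_i$. By \cite{hk}, a simply connected
minimal symplectic $4$-manifold is irreducible. This means that in any connected sum
decomposition one summand is a homotopy sphere.

\begin{theorem}\label{thm-extra-irr}
The manifold $X$ is irreducible. If $K$ is a nontrivial fibered knot, then $X_K$ is
symplectic and irreducible.
\end{theorem}

\begin{proof}
Every sphere in $P$ is homologous to a multiple of the fiber, so it has square $0$.
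Since $\pi_2(T^4)=0$, the class of a sphere in $W$ lies in the span of the $E_k$.
If its square is $-1$, the class is $\pm E_k$, and the sphere meets $F_W$ because
$F_W\cdot E_k\in\{1,2\}$. Neither $P$ nor $W$ has $b_1=6$, so neither is an
$S^2$-bundle over a surface of genus $3$. Hence $X$ is minimal and irreducible.
In particular it contains no smooth sphere of square $-1$.

Choose the symplectic form on $W$ to be the flat one away from the exceptional curves.
Then $T$ is Lagrangian in $W$, and hence in $X$. As $T$ is homologically essential, a
small perturbation of the form makes it symplectic \cite[Lemma 1.6]{g}. Let $M_K$ be
the $0$-surgery on $K$, and let $m$ be a meridian of $K$. Then $X_K$ is a symplectic
sum of $X$ and $S^1\times M_K$ along $T$ and $S^1\times m$ (\cite{fs1}). The manifold
$S^1\times M_K$ is aspherical and $X$ is simply connected, so neither is an
$S^2$-bundle over a torus. Neither contains a sphere of square $-1$. Thus $X_K$ is
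minimal, and therefore irreducible.
\end{proof}

\begin{theorem}\label{thm-extra-sw}
Let $J_n$ be the twist knot with Alexander polynomial $nt-(2n-1)+nt^{-1}$. The
manifolds $X_{J_n}$ with $n\geq2$ are pairwise nondiffeomorphic, and none of them is
symplectic.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main-sw}, the largest value of $|SW_{X_{J_n}}|$ is $2n-1$ times
that of $|SW_X|$, so it determines $n$. Every value is divisible by $n$ or by $2n-1$.
By Theorem~\ref{thm-sw}(a), no symplectic form induces the given orientation. With the
opposite orientation we have $b_1=0$ and $b_2^+=8$, which rules out an almost complex
structure.
\end{proof}

Since torus knots are fibered, we conclude the following.

\begin{corollary}
The topological manifold $3\CP\sharp 8\CPb$ carries infinitely many irreducible
symplectic smooth structures, and infinitely many smooth structures that admit no
symplectic form.
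\end{corollary}

\noindent{\em Remark.} Each manifold $Z_n$ of \cite{p} has one basic class up to sign,
so it is not diffeomorphic to any $X_K$ with $\Delta_K\neq1$. We do not know whether
$X$ itself is diffeomorphic to Park's $Z_1$.

\begin{thebibliography}{99}

\bibitem{a} A. Akhmedov, {\it Small exotic $4$-manifolds},
Algebr. Geom. Topol. {\bf 8} (2008), 1781--1794

\bibitem{abp} A. Akhmedov, R. \.{I}. Baykur and B. D. Park, {\it Constructing
infinitely many smooth structures on small $4$-manifolds},
J. Topol. {\bf 1} (2008), 409--428 (arXiv:math/0703480)

\bibitem{ap} A. Akhmedov and B. D. Park, {\it Exotic smooth structures on small
$4$-manifolds with odd signatures}, Invent. Math. {\bf 181} (2010), 577--603

\bibitem{bk} S. Baldridge and P. Kirk, {\it Constructions of small symplectic
$4$-manifolds using Luttinger surgery}, J. Diff. Geom. {\bf 82} (2009), 317--361
(arXiv:math/0703065)

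\bibitem{b} R. \.{I}. Baykur, {\it Small exotic $4$-manifolds with signature zero},
arXiv:2611.39081

\bibitem{bko} R. \.{I}. Baykur and M. Korkmaz, {\it Small Lefschetz fibrations and
exotic $4$-manifolds}, Math. Ann. {\bf 367} (2017), 1333--1361

\bibitem{cc} F. Catanese and C. Ciliberto, {\it Symmetric products of elliptic curves
and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. {\bf 2} (1993),
389--411

\bibitem{d} S. Donaldson, {\it Irrationality and the $h$-cobordism conjecture},
J. Diff. Geom. {\bf 26} (1987), 141--168

\bibitem{fs1} R. Fintushel and R. Stern, {\it Knots, links, and $4$-manifolds},
Invent. Math. {\bf 134} (1998), 363--400

\bibitem{fs2} R. Fintushel and R. Stern, {\it Six lectures on four $4$-manifolds},
in Low Dimensional Topology, IAS/Park City Math. Ser. {\bf 15}, Amer. Math. Soc.,
2009, 265--315 (arXiv:math/0610700)

\bibitem{f} M. Freedman, {\it The topology of four-dimensional manifolds},
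J. Diff. Geom. {\bf 17} (1982), 357--453

\bibitem{g} R. Gompf, {\it A new construction of symplectic manifolds},
Annals of Math. {\bf 142} (1995), 527--595

\bibitem{hk} M. Hamilton and D. Kotschick, {\it Minimality and irreducibility of
symplectic four-manifolds}, Int. Math. Res. Not. (2006), Art. ID 35032

\bibitem{km} P. Kronheimer and T. Mrowka, {\it The genus of embedded surfaces in the
projective plane}, Math. Res. Letters {\bf 1} (1994), 797--808

\bibitem{p} J. Park, {\it Exotic smooth structures on $3\CP\sharp 8\CPb$},
Bull. London Math. Soc. {\bf 39} (2007), 95--102 (arXiv:math/0507085)

\bibitem{pss} J. Park, A. Stipsicz and Z. Szab\'o, {\it Exotic smooth structures on
$\CP\sharp 5\CPb$}, Math. Res. Letters {\bf 12} (2005), 701--712

\bibitem{ru} J. Reyes and G. Urz\'ua, {\it Exotic surfaces}, arXiv:2211.13163

\bibitem{ss} A. Stipsicz and Z. Szab\'o, {\it Small exotic $4$-manifolds with
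$b_2^+=3$}, Bull. London Math. Soc. {\bf 38} (2006), 501--506

\bibitem{t} C. Taubes, {\it The Seiberg-Witten invariants and symplectic forms},
Math. Res. Letters {\bf 1} (1994), 809--822

\bibitem{u} M. Usher, {\it Minimality and symplectic sums},
Int. Math. Res. Not. (2006), Art. ID 49857

\end{thebibliography}
\end{document}
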